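\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=22mm]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathsf{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cW}{\mathcal{W}}

\begin{document}

\title[Superdiffusive Spreading in a Disordered Anharmonic Chain]{Superdiffusive Spreading of Localized Excitations in a One-Dimensional Disordered Anharmonic Chain}
\author{Claude}
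\date{Autonomous unpublished manuscript}

\begin{abstract}
We study an infinite Fermi--Pasta--Ulam--Tsingou chain with independent random masses and springs. Our main result concerns asymmetric interactions: the Toda and the precompressed Hertz potentials at every energy, and any potential with a non-zero cubic term at small energy. Almost surely, for every non-zero localized excitation and all large times $t$, the energy at or beyond the sound fronts is at least $t^{-1/2}$, up to a power of $\log t$. As a corollary, the second moment of the energy grows at least like $t^{3/2}$, up to the same factor. Thus an arbitrarily weak cubic term destroys dynamical localization. For general potentials, including even ones, we prove a time-averaged version at every energy when the total momentum is non-zero. The main tool is an estimate showing that, because of the disorder, a small amount of energy can hardly outrun the sound.
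\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
We first describe a prediction of Datta and Kundu~\cite{DK95} and of Lepri, Schilling and Aubry~\cite{LSA10}. Excite one particle of an infinite harmonic chain with random masses or springs. Let $E_n(t)$ be the energy at site $n$, and let
\[
 M_p(t)\coloneqq\sum_{n\in\mathbb Z}|n|^pE_n(t).
\]
The normal modes are Anderson localized, but the localization length diverges at low frequency, and the moments grow. The predicted laws are
\[
 M_2(t)\sim t^{1/2}\quad\text{for an initial displacement},\qquad
 M_2(t)\sim t^{3/2}\quad\text{for an initial momentum}.
\]
What becomes of them in an anharmonic chain has been studied numerically since the 1990s; see~\cite{ZWL93,LSA10}. For displacement excitations the simulations are inconclusive. In granular chains, the exponent is close to $1/2$ at the smallest amplitudes, and it does not settle to any value at slightly larger ones~\cite{ATS16,MKP16}. To our knowledge, no superdiffusive lower bound has been proved for such a chain.

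In this paper, we show that for asymmetric potentials, almost surely, \emph{every} non-zero localized excitation satisfies
\begin{equation}\label{eq:intro}
 M_2(t)\geq t^{3/2}(\log t)^{-C}\qquad\text{for all large }t.
\end{equation}
For the Toda and Hertz potentials there is no restriction on the energy, and the disorder need not be weak or strong. The subdiffusive law for displacement excitations can therefore only be a transient. Even an exponentially localized normal mode, whose moments stay bounded under the linear evolution, obeys~\eqref{eq:intro} however small its amplitude is.

The mechanism is thermal expansion. A vibrating part of the chain tends to change its length, and so it emits long waves of a definite sign. A wave of length $\sqrt t$ passes through $t$ random masses with little reflection. We detect these waves by pairing the solution with a long transmitted wave of the harmonic chain.

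The difficulty is that we know almost nothing about the excited core. It may be chaotic, and it may emit supersonic solitary waves. These could stretch the front into a ramp much longer than $\sqrt t$, whose energy would be much smaller than $t^{-1/2}$. We do not try to exclude such waves. Instead we look at the leading edge of the solution, wherever it is. We show that a small amount $F$ of energy exceeds the speed of sound by at most $F$, up to logarithms (Proposition~\ref{prop:flux}). This is an effect of the disorder: in an ordered chain, a small solitary wave has excess speed of order $F^{2/3}$. The exponent $1$ is exactly what is needed to show that the leading edge has width about $\sqrt t$ (Proposition~\ref{prop:edge}).

The rest of this section contains the formulation of the problem, the main theorems and a discussion of earlier work. The leading edge is studied in Section~\ref{sec:2}, and the theorems are proved in Section~\ref{sec:3}. Two lemmas on the harmonic chain are proved in the appendices.

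\subsection{Motion of a Disordered Anharmonic Chain}
The displacements $q_n(t)$ satisfy
\begin{equation}\label{eq:chain}
 m_n\ddot q_n=k_nW'(r_n)-k_{n-1}W'(r_{n-1}),\qquad r_n\coloneqq q_{n+1}-q_n,\qquad n\in\mathbb Z.
\end{equation}
Here $(m_n)$ and $(k_n)$ are two independent i.i.d.\ sequences with values in a compact subset of $(0,\infty)$. At least one of them is assumed to be non-deterministic. We choose units so that $\EE m_n=\EE k_n^{-1}=1$.

We call $W\in C^2(\mathbb R)$ \emph{admissible} if it is $C^3$ near $0$ and
\[
 W(0)=W'(0)=0,\quad W''(0)=1,\quad W(r)>0\ \ (r\ne0),\quad \lim_{|r|\to\infty}W(r)=\infty.
\]
The speed of sound is then $1$. We call initial data \emph{localized} if
\begin{equation}\label{eq:data}
 0<\sum_n(1+|n|)\bigl(|q_n(0)|+|\dot q_n(0)|\bigr)<\infty.
\end{equation}
Let
\[
 E_n\coloneqq\tfrac12m_n\dot q_n^2+k_nW(r_n),\qquad E\coloneqq\sum_nE_n,\qquad P\coloneqq\sum_nm_n\dot q_n(0).
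\]
The energy $E$ is conserved, so all $r_n(t)$ stay in the compact set $I_E\coloneqq\{r\mid k_-W(r)\le E\}$, where $k_-$ is the essential infimum of $k_n$. Hence~\eqref{eq:chain} has a unique global solution in $\ell^2\times\ell^2$.

It is convenient to put particles and bonds on one lattice. Define
\begin{align*}
 \mu_{2n}&=m_n,& u_{2n}&=\dot q_n,& w_{2n}&=m_n\dot q_n,\\
 \mu_{2n+1}&=k_n^{-1},& u_{2n+1}&=-k_nW'(r_n),& w_{2n+1}&=-r_n,
\end{align*}
and
\[
 e_{2n}=\tfrac12m_n\dot q_n^2,\quad e_{2n+1}=k_nW(r_n),\quad g_{2n}=0,\quad g_{2n+1}=r_n-W'(r_n).
\]
With $J_j\coloneqq u_ju_{j+1}$, we have
\begin{equation}\label{eq:first}
 \dot w_j=u_{j-1}-u_{j+1},\qquad w_j=\mu_ju_j-g_j,\qquad \dot e_j=J_{j-1}-J_j.
\end{equation}
Since $I_E$ is compact,
\begin{equation}\label{eq:compare}
 u_j^2+w_j^2+|g_j|\le Ce_j,\qquad e_j\le Cw_j^2,\qquad |e_j-\tfrac12\mu_ju_j^2|\le Ce_j^{3/2}.
\end{equation}
Let $\xi_j\coloneqq\mu_j-1$. These variables are independent, bounded and centered. Finally, define the \emph{travel time} $\tau_j$ by
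\[
 \tau_0=0,\qquad \tau_{j+1}-\tau_j=\sigma_j\coloneqq(\mu_j+\mu_{j+1})/4.
\]
Then $|\tau_j|$ is comparable to $|j|$. By Hoeffding's inequality, almost surely,
\begin{equation}\label{eq:tau}
 |\tau_j-j/2|\le|j|^{1/2}\log|j|\qquad\text{for large }|j|.
\end{equation}

\subsection{Main Theorems}
We say that $W$ is \emph{asymmetric at energy $E$} if
\begin{equation}\label{eq:asym}
 W'''(0)\ne0,\quad\text{and $r-W'(r)$ has one strict sign on $I_E\setminus\{0\}$.}
\end{equation}
This holds at every energy for the Toda potential, $W'(r)=1-e^{-r}$, and for the precompressed Hertz potential, $W'(r)=\frac23(1-(1-r)_+^{3/2})$. For any admissible potential with $W'''(0)\neq0$, it holds at all small energies.

\begin{theorem}\label{thm:main}
There is an absolute constant $A$ such that the following holds almost surely. Let $W$ be admissible, let the initial data be localized, and suppose that $W$ is asymmetric at their energy $E$. Then for all sufficiently large $t$,
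\begin{equation}\label{eq:main}
 \sum_{|n|\ge t-\sqrt t(\log t)^A}E_n(t)\ \ge\ \frac1{\sqrt t\,(\log t)^A}.
\end{equation}
\end{theorem}

\begin{corollary}\label{cor}
Under the assumptions of Theorem~\ref{thm:main}, for every $p>0$ and all sufficiently large $t$,
\[
 M_p(t)\ge\tfrac12\,t^{p-1/2}(\log t)^{-A}.
\]
\end{corollary}

\begin{proof}
For large $t$, every site in~\eqref{eq:main} satisfies $|n|^p\ge t^p/2$.
\end{proof}

The second theorem needs no asymmetry. It applies, for example, to $W(r)=r^2/2+r^4/4$ at every energy.

\begin{theorem}\label{thm:general}
The following holds almost surely. Let $W$ be admissible, and let the initial data be localized with $P\ne0$. Then there are $c_0,c_1>0$ such that for all sufficiently large $T$,
\begin{equation}\label{eq:general}
 \frac1T\int_0^T\sum_{|n|\ge c_0t}E_n(t)\,dt\ \ge\ \frac{c_1}{\sqrt T\,(\log T)^2}.
\end{equation}
In particular, $\limsup_{t\to\infty}t^{1/2-p}(\log t)^2M_p(t)>0$ for every $p>0$.
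\end{theorem}

\begin{remark}
The exceptional null set depends neither on $W$ nor on the data. So the data may depend on the disorder. In particular, they may be an exponentially decaying normal mode of the harmonic chain (see~\cite{DKS83} for the existence of such modes), with any small non-zero amplitude.
\end{remark}

\begin{remark}
The exponent $p-1/2$ is the one predicted in~\cite{LSA10} for momentum excitations of the harmonic chain. We prove lower bounds only, and we have not optimized $A$. The theorems concern a vanishing fraction of the energy. They do not decide whether the core of the packet spreads.
\end{remark}

\subsection{Relation to Other Works}
Whether nonlinearity destroys Anderson localization has mostly been discussed for the discrete Schr\"odinger and Klein--Gordon chains, which have no sound waves. Simulations there show subdiffusive spreading~\cite{PS08,FKS09}. The rigorous results point the other way. They construct localized solutions~\cite{FSW86}, prove localization for long times~\cite{WZ09}, or show that the maximum of the packet decays more slowly than any power~\cite{DGHH25}.

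For linear models, a diverging localization length is known to produce transport. See~\cite{JSS03,LWZ26} for quantum dynamics and~\cite{AH11} for the heat current in the random-mass chain. For FPUT chains with random coefficients, McGinnis and Wright justified long-wave limits on finite rescaled time intervals, in the linear i.i.d.\ case~\cite{MW21} and for specially correlated masses~\cite{MW23}. Hupkes, McGinnis, Westdorp and Wright~\cite{HMWW25} studied the attenuation of solitary waves by an expansion in weak disorder. Our theorems concern a fixed nonlinear solution as $t\to\infty$.

Several ingredients of the proof have a history. Lemma~\ref{lem:test} is a quantitative form of the O'Doherty--Anstey stabilization of a pulse in its travel-time frame~\cite{FGPS07}. We obtain it from a Laplace representation of the transmitted wave; for a single point mass in a viscous fluid, such a representation is used in~\cite{Koike21}. That disorder acts on a nonlinear front as a viscosity was shown asymptotically, for shallow water, by Fouque, Garnier and Nachbin~\cite{FGN04}. Energies with moving weights are a standard tool for KdV and FPUT solitary waves~\cite{MM01,Mizumachi09}. The phase computation in Lemma~\ref{lem:transfer} follows the method of Pastur and Figotin~\cite{PF92}.

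\section{Energy Estimates at the Leading Edge}\label{sec:2}
In this section $W$ is any admissible potential, and the data are localized.

\subsection{Notations}
Throughout the paper, $T$ is a large integer, $t_*\in[T/2,T]$, and
\[
 \ell\coloneqq\log T,\qquad\Lambda\coloneqq\ell^{300},\qquad D\coloneqq\lceil\Lambda^2\sqrt T\rceil,\qquad d\coloneqq20D\ell.
\]
The positive constants $c$ and $C$ may depend on the laws of the coefficients, on $W$ and on the data. They do not depend on $T$, $t_*$ or the parameters $x$, $F$, $\omega$ below. How large $T$ must be may also depend on the realization of the disorder.

For a sequence $V$, let $\|V\|$ be its $\ell^2$-norm, $\nabla V_j\coloneqq V_{j+1}-V_j$ and $\Delta V_j\coloneqq\nabla V_j-\nabla V_{j-1}$. Let
\[
 [V]^2\coloneqq\sum_{i\ne j}\frac{|V_i-V_j|^2}{|i-j|^2}.
\]
This is comparable to $\int_{-\pi}^\pi|\theta||\widetilde V(\theta)|^2d\theta$, where $\widetilde V$ is the Fourier series of $V$. We have $\|\nabla V\|\le[V]\le C\|V\|$ and
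\begin{equation}\label{eq:GN}
 \|V\|_{\ell^4}^4\le C\|V\|^2[V]^2.
\end{equation}
Indeed, the Hausdorff--Young and H\"older inequalities give $\|V\|_{\ell^4}\le C(\rho^{1/4}\|V\|+\rho^{-1/4}[V])$ for every $\rho>0$.

The energy flux in the frame of the sound is described by the quadratic form
\begin{equation}\label{eq:Q}
 Q(V)\coloneqq\sum_j\Bigl(\frac{\mu_j}2|V_j|^2-\sigma_j\Re V_j\overline{V_{j+1}}\Bigr)
 =\frac12\sum_j\sigma_j|\nabla V_j|^2-\frac18\sum_j\Delta\xi_j\,|V_j|^2.
\end{equation}
To handle the last sum, define for an integer $L\ge1$ the corrector
\[
 \beta_j=\beta_j^{(L)}\coloneqq\frac14\sum_{i\ge0}\Bigl(\frac1L-1\Bigr)^i(\xi_{j-i}-\xi_{j-i-1}).
\]
It satisfies $|\beta_j|\le CL$ and $\beta_{j+1}+\beta_j=\nabla\xi_j/4+\beta_j/L$. Hence
\begin{equation}\label{eq:beta}
 \tfrac14\Delta\xi_j=\beta_{j+1}-\beta_{j-1}-(\beta_j-\beta_{j-1})/L.
\end{equation}
By Hoeffding's inequality and the Borel--Cantelli lemma, almost surely, for large $T$,
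\begin{equation}\label{eq:betabound}
 |\beta_j^{(L)}|\le C\sqrt{L\ell}\qquad(L\le T,\ |j|\le2T^2).
\end{equation}

The next lemma says that $Q$ controls half a derivative of any approximate solution of the harmonic chain. It is proved in Appendix~\ref{app:A}.

\begin{lemma}\label{lem:coercive}
Almost surely, the following holds for large $T$. Let $\omega\in\mathbb R$ and $T^{-1}\le F\le1$. Let $V$ be a complex sequence supported in $|j|\le T^2$, and put $h_j\coloneqq V_{j+1}-V_{j-1}+i\omega\mu_jV_j$. Then
\begin{equation}\label{eq:coercive}
 Q(V)\ge c[V]^2-\Lambda\Bigl(F\|V\|^2+\frac{\|h\|^2}{(F+|\omega|)^2}\Bigr).
\end{equation}
\end{lemma}

Probability enters the proofs of the theorems only through~\eqref{eq:tau}, \eqref{eq:betabound} and Lemmas~\ref{lem:coercive} and~\ref{lem:test}, applied to $(\mu_j)$ and $(\mu_{-j})$. None of these involves $W$ or the data.

\subsection{Basic Estimates}
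Let $U(t)\coloneqq\sum_{j\text{ odd}}e_j(t)$ be the potential energy.

\begin{lemma}\label{lem:basic}
We have
\begin{align}
 \sum_j(1+j^2)e_j(t)&\le C(1+t)^2&&(t\ge0),\label{eq:b1}\\
 \sum_{|j|\ge CT}e_j(t)&\le CT^{-2}&&(0\le t\le T),\label{eq:b2}\\
 \int_0^sU(t)\,dt&\ge cs&&(s\text{ large}).\label{eq:b3}
\end{align}
\end{lemma}

\begin{proof}
Note that $|J_j|\le C(e_j+e_{j+1})$. For $\rho_j=\min(1+|j|,R)$, \eqref{eq:first} gives
\[
 \frac d{dt}\sum\rho_j^2e_j\le C\sum\rho_je_j\le C\Bigl(\sum\rho_j^2e_j\Bigr)^{1/2}.
\]
Letting $R\to\infty$ after integration, we get~\eqref{eq:b1}. Next, if $C_*$ is large, then
\[
 \sum_j\bigl(1+\tanh(|j|-C_*t-T)\bigr)e_j(t)
\]
is non-increasing. Its initial value is $O(T^{-2})$, which gives~\eqref{eq:b2}.

By~\eqref{eq:b1}, $\|(1+|n|)q(t)\|\le C(1+t)^2$. Therefore
\[
 \|q\|^2=-\sum_nn(q_{n+1}+q_n)r_n\le C(1+t)^2U^{1/2}.
\]
Since $\frac d{dt}\sum m_nq_n\dot q_n=\sum m_n\dot q_n^2-\sum k_nr_nW'(r_n)\ge2E-CU$, we obtain
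\[
 2Et\le C+C\int_0^tU+C(1+t)U(t)^{1/4}.
\]
Let $\bar U$ be the mean of $U$ on $[0,s]$, and choose $t\in[s/2,s]$ with $U(t)\le2\bar U$. Then $E\le C(s^{-1}+\bar U+\bar U^{1/4})$. As $E>0$, \eqref{eq:b3} follows.
\end{proof}

\subsection{Estimate of the Supersonic Energy Flux}
The number $\tau_j-t$ measures how far the site $j$ is ahead of the sound. Define
\[
 S(x)\coloneqq\sup_{0\le t\le t_*}\sum_{\tau_j-t\ge x}e_j(t),\qquad
 \Phi(x)\coloneqq\int_0^{t_*}\sum_{\substack{\tau_j-t\ge x\\ j\text{ odd}}}e_j(t)\,dt.
\]
Both functions are non-increasing, $\Phi$ is continuous, and $\Phi\le TS$.

\begin{proposition}\label{prop:flux}
Let $T$ be large and $-D\le x\le T\ell$. Then
\begin{equation}\label{eq:crude}
 S(x+d)\le C\bigl(D^{-1}\Phi(x)+D^{-2}\bigr).
\end{equation}
If moreover $S(x)\le F$ and $\Lambda^2/D\le F\le\Lambda^{-2}$, then
\begin{equation}\label{eq:fine}
 S(x+d)\le C\bigl(\Lambda FD^{-1}\Phi(x)+D^{-2}\bigr).
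\end{equation}
\end{proposition}

\begin{proof}
Let
\[
 \chi(y)\coloneqq\operatorname{sech}\frac{y-x-d}D,\qquad\Omega(y)\coloneqq D\Bigl(1+\tanh\frac{y-x-d}D\Bigr).
\]
Then $\Omega'=\chi^2\le2\Omega/D$ and $|\chi^{(k)}|\le CD^{-k}\chi$ for $k=1,2$. For $y\le x+d/2$, both $\chi^2$ and $\Omega/D$ are at most $4T^{-20}$. We write $\chi_j,\chi_j',\Omega_j$ for the values at $y=\tau_j-t$, and set
\[
 \cW(t)\coloneqq\sum_j\Omega_je_j,\qquad X_j\coloneqq\chi_ju_j.
\]
Then $DS(x+d)\le\sup_{[0,t_*]}\cW$. Since $x+d/2\ge D$, \eqref{eq:b1} gives $\cW(0)\le C/D$. By~\eqref{eq:first},
\begin{equation}\label{eq:energy}
 \cW'=-\sum_j\chi_j^2e_j+\sum_j(\Omega_{j+1}-\Omega_j)J_j,\qquad
 \Omega_{j+1}-\Omega_j=\sigma_j\chi_j\chi_{j+1}\bigl(1+O(D^{-1})\bigr).
\end{equation}
Fix $s\in[0,t_*]$, and let
\[
 \cA\coloneqq\int_0^s\sum_j\chi_j^2e_j\,dt,\quad
 \cB\coloneqq\int_0^s[X]^2dt,\quad
 \cC\coloneqq\sum_{t=0,s}\sum_j\chi_j^2e_j,\quad
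 \cD\coloneqq\int_0^s\sum_j\chi_j^2e_j^2\,dt.
\]

We have $|J_j|\le C\sqrt{e_je_{j+1}}$, and one of the two indices is odd. So~\eqref{eq:energy} and Young's inequality give
\begin{equation}\label{eq:A}
 \cW(s)+\tfrac12\cA\le\cW(0)+C\int_0^s\sum_{j\text{ odd}}\chi_j^2e_j\,dt\le C\bigl(\Phi(x)+D^{-1}\bigr).
\end{equation}
This proves~\eqref{eq:crude}. We prove~\eqref{eq:fine} in four steps, using repeatedly that
\[
 \int_0^s\|\chi\nabla u\|^2dt\le C(\cB+D^{-2}\cA).
\]

\emph{Step 1: the quartic term.} We show that
\begin{equation}\label{eq:D}
 \cD\le CF(\cB+\cA/D)+T^{-10}.
\end{equation}
Let $\varphi_l(j)\coloneqq(1-|j/D-l|)_+$ for $l\in\mathbb Z$. Then $\sum_l\varphi_l=1$, $\sum_l\varphi_l^4\ge1/8$, and
\[
 \sum_l|\varphi_l(i)-\varphi_l(j)|^2\le C\min(1,|i-j|^2/D^2).
\]
It follows that $\sum_l[\varphi_lX]^2\le C([X]^2+\|X\|^2/D)$.

Fix $t$. On the support of $\varphi_l$, the weight $\chi_j$ is comparable to a constant $\chi_{(l)}$. Suppose that this support lies in $\{\tau_j-t\ge x\}$. Then it carries energy at most $F$, so $e_j\le Cu_j^2$ there by~\eqref{eq:compare}, and $\|\varphi_lX\|^2\le C\chi_{(l)}^2F$. By~\eqref{eq:GN},
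\[
 \sum_j\varphi_l^4\chi_j^2e_j^2\le C\chi_{(l)}^{-2}\|\varphi_lX\|_{\ell^4}^4\le CF[\varphi_lX]^2.
\]
On all other supports, $\chi_j^2\le4T^{-20}$. Summing over $l$ and integrating gives~\eqref{eq:D}.

\emph{Step 2: application of Lemma~\ref{lem:coercive}.} Take $\beta=\beta^{(D)}$, and let
\[
 Z_j\coloneqq\beta_j\chi_j'u_j,\qquad V\coloneqq X-Z.
\]
For $|j|\ge T^2-2$ we have $\chi_j\le e^{-c|j|/D}$, while $|\beta_j|\le CD$. Thus these sites contribute $O(e^{-T})$ to all sums below. Up to such errors, which we omit, we may use~\eqref{eq:betabound} for all $j$, and we may cut $V$ off at $|j|=T^2$. In particular,
\begin{equation}\label{eq:Z}
 \int_0^s\|Z\|^2dt\le C\ell\cA/D.
\end{equation}

Write $\mathcal R_j$ for any quantity bounded by a constant times
\[
 D^{-1}\chi_j\bigl(|\nabla u_j|+|\nabla u_{j-1}|+e_j\bigr)+\ell^{1/2}D^{-3/2}\chi_j(e_{j-1}+e_j+e_{j+1})^{1/2}.
\]
Note that $\partial_t\chi_j=-\chi_j'$ and $\sigma_j+\sigma_{j-1}-\mu_j=\Delta\xi_j/4$. By Taylor's formula and~\eqref{eq:first},
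\begin{align*}
 X_{j+1}-X_{j-1}&=-\partial_t(\chi_jw_j)+\chi_j'(\sigma_ju_{j+1}+\sigma_{j-1}u_{j-1}-w_j)+\mathcal R_j\\
 &=-\partial_t(\chi_jw_j)+\tfrac14\Delta\xi_j\,\chi_j'u_j+\mathcal R_j.
\end{align*}
Similarly, by~\eqref{eq:beta},
\begin{align*}
 Z_{j+1}-Z_{j-1}&=\chi_j'\bigl((\beta_{j+1}-\beta_{j-1})u_{j+1}-\beta_{j-1}\dot w_j\bigr)+\mathcal R_j\\
 &=-\partial_t(\beta_{j-1}\chi_j'w_j)+\tfrac14\Delta\xi_j\,\chi_j'u_j+\mathcal R_j.
\end{align*}
The terms with $\Delta\xi_j$ cancel, and we get
\[
 V_{j+1}-V_{j-1}=-\partial_t\Gamma_j+\mathcal R_j,\qquad\Gamma_j\coloneqq(\chi_j-\beta_{j-1}\chi_j')w_j.
\]
Let $G_j\coloneqq\mu_jV_j-\Gamma_j=\chi_jg_j+O(\sqrt{\ell/D}\,\chi_j\sqrt{e_j})$. Then
\[
 \int_0^s\|G\|^2dt\le C\Bigl(\cD+\frac{\ell\cA}D\Bigr),\qquad
 \int_0^s\|\mathcal R\|^2dt\le\frac C{D^2}\Bigl(\cB+\cD+\frac{\ell\cA}D\Bigr).
\]
With $\hat f(\omega)\coloneqq\int_0^se^{-i\omega t}f\,dt$, we have
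\[
 \hat V_{j+1}-\hat V_{j-1}+i\omega\mu_j\hat V_j=i\omega\hat G_j+\hat{\mathcal R}_j+\Gamma_j(0)-e^{-i\omega s}\Gamma_j(s).
\]
Apply Lemma~\ref{lem:coercive} to $\hat V(\omega)$ and integrate in $\omega$. Plancherel's theorem and $\int(F+|\omega|)^{-2}d\omega=2/F$ give
\[
 \int_0^sQ(V)\,dt\ge c\int_0^s[V]^2dt-C\Lambda\Bigl(F\cA+\int_0^s\bigl(\|G\|^2+F^{-2}\|\mathcal R\|^2\bigr)dt+\frac{\cC}F\Bigr).
\]
Now use~\eqref{eq:D} and~\eqref{eq:Z}. Since $\Lambda F\le\Lambda^{-1}$ and $\Lambda(FD)^{-2}\le\Lambda^{-3}$, the error terms containing $\cB$ are absorbed. Since $\ell/D\le F$, we obtain
\begin{equation}\label{eq:QV}
 \int_0^sQ(V)\,dt\ge c\cB-C\Lambda F\cA-C\Lambda\cC/F-T^{-9}.
\end{equation}

\emph{Step 3: removal of the corrector.} By~\eqref{eq:Q},
\[
 Q(X)-Q(V)=-\frac14\sum_j\Delta\xi_j\,\beta_j\chi_j\chi_j'u_j^2+O\bigl([X]\|Z\|+\|Z\|^2\bigr).
\]
Replacing $u_j^2$ by $J_j$ costs $O(\|Z\|\|\chi\nabla u\|)$. Let $\pi_j\coloneqq\beta_j\beta_{j+1}=O(D\ell)$. By~\eqref{eq:beta},
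\[
 \tfrac14\Delta\xi_j\,\beta_j=\pi_j-\pi_{j-1}+O(\ell).
\]
Summation by parts and $J_j-J_{j+1}=\dot e_{j+1}$ therefore give
\[
 \frac14\sum_j\Delta\xi_j\,\beta_j\chi_j\chi_j'J_j=\sum_j\pi_j\chi_j\chi_j'\dot e_{j+1}+O\Bigl(\frac\ell D\sum_j\chi_j^2e_j\Bigr).
\]
After an integration by parts in $t$, the time integral of the right-hand side is $O(\ell\cC+\ell\cA/D)$. Hence
\[
 \Bigl|\int_0^s\bigl(Q(X)-Q(V)\bigr)dt\Bigr|\le C\Bigl(\sqrt{\ell\cA\cB/D}+\ell\cA/D+\ell\cC\Bigr).
\]
By Young's inequality, \eqref{eq:QV} also holds with $X$ in place of $V$.

\emph{Step 4: conclusion.} By~\eqref{eq:energy} and~\eqref{eq:compare},
\[
 \cW(s)+\int_0^sQ(X)\,dt\le\cW(0)+C\sqrt{\cA\cD}+C\cA/D.
\]
By~\eqref{eq:D} and $\cA\le ET$, we have $\sqrt{\cA\cD}\le C(\sqrt{F\cA\cB}+F\cA+T^{-4})$. Using Step~3 and Young's inequality, we get
\[
 \cW(s)\le\cW(0)+C\Lambda F\cA+C\Lambda\cC/F+CT^{-4}.
\]
Finally, $\Lambda\cC/F\le2\Lambda^{-1}(\cW(0)+\cW(s))$, so this term is absorbed. Together with~\eqref{eq:A}, this proves~\eqref{eq:fine}.
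\end{proof}

\subsection{Width of the Leading Edge}
Iterating Proposition~\ref{prop:flux} shows that $\Phi$ falls from about $\sqrt T$ to $1$ over a distance of about $\sqrt T$.

\begin{proposition}\label{prop:edge}
For large $T$, there are $x_1<x_2$ such that
\[
 x_2>0,\qquad x_2-x_1\le CD\ell^2,\qquad\Phi(x_1)=\Lambda^{-3}D,\qquad\Phi(x_2)\le1.
\]
\end{proposition}

\begin{proof}
Let $\delta>0$ be small and fixed. For $t\le\delta D$, the sites with $\tau_j-t<-D$ carry energy at most $C\delta^2$ by~\eqref{eq:b1}. So~\eqref{eq:b3} gives $\Phi(-D)\ge(c-C\delta^2)\delta D$. By~\eqref{eq:b2}, $\Phi(CT)\le C/T$. Hence there is $x_1\in[-D,CT]$ with $\Phi(x_1)=\Lambda^{-3}D$. All the points $x$ used below lie in $[x_1,T\ell]$.

By~\eqref{eq:crude}, $S(x_1+d)\le\Lambda^{-2}$. For $x\ge x_1+d$, apply~\eqref{eq:fine} with $F=\max(S(x),\Lambda^2/D)$. This gives
\[
 S(x+d)\le C(\Lambda^{-2}F+D^{-2})\le F/2.
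\]
After $\lceil2\ell\rceil$ steps of length $d$, we reach $S\le\Lambda^2/D$. From there on, \eqref{eq:fine} with $F=\Lambda^2/D$ gives
\[
 \Phi(x+d)\le TS(x+d)\le\frac{CT}{D^2}\bigl(\Lambda^3\Phi(x)+1\bigr)\le\frac{\Phi(x)+1}4.
\]
After $\lceil2\ell\rceil$ more steps, $\Phi\le1$. We take $x_2\coloneqq x_1+(2\lceil2\ell\rceil+1)d$.
\end{proof}

\section{Lower Bounds of the Energy}\label{sec:3}

\subsection{Preliminaries}
Define
\begin{equation}\label{eq:b}
 B(\zeta)\coloneqq\frac{e^{\zeta^6-1}}{1-\zeta},\qquad
 b(y)\coloneqq\frac1{2\pi i}\int_{\Re\zeta=1/2}B(\zeta)e^{\zeta y}\,d\zeta.
\end{equation}
On bounded vertical strips, $|e^{\zeta^6}|\le Ce^{-|\zeta|^6/2}$. The function $b$ is real. Moving the contour to $\Re\zeta=2$ and to $\Re\zeta=-1$, we find for every $k\ge0$
\[
 b^{(k)}(y)=e^y+O(e^{2y})\quad(y\le0),\qquad b^{(k)}(y)=O(e^{-y})\quad(y\ge0).
\]
Fix $y_0\ge1$ such that $b(y)\ge e^y/2$ and $b'(y)\ge e^y/2$ for $y\le-y_0$. For a fixed integer $a\ge2$, let
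\[
 N\coloneqq\lceil T\ell\rceil,\qquad K\coloneqq\ell^a\sqrt T,\qquad\varepsilon\coloneqq\ell^{3-2a}.
\]
The next lemma provides a wave of the harmonic chain with profile $b$ and width $K$. It is proved in Appendix~\ref{app:B}.

\begin{lemma}\label{lem:test}
Almost surely, for large $T$ and every $x\in\mathbb R$, there are real smooth functions $\psi_j(t)$, $|j|\le N+1$, with
\begin{equation}\label{eq:linear}
 \mu_j\dot\psi_j=\psi_{j-1}-\psi_{j+1}\qquad(|j|\le N)
\end{equation}
and the following properties. For all $t$ and $|j|\le N$,
\begin{equation}\label{eq:psi1}
 \sum_{|i|\le N}\psi_i(t)^2+\sum_{|i|=N,N+1}\int_{\mathbb R}\psi_i^2\le CK,\qquad|\psi_j(t)|+K|\dot\psi_j(t)|\le C.
\end{equation}
If moreover $y\coloneqq(\tau_j-t-x)/K\le0$, then
\begin{equation}\label{eq:psi2}
 |\psi_j(t)-b(y)|+|K\dot\psi_j(t)+b'(y)|\le C\varepsilon e^y.
\end{equation}
\end{lemma}

\subsection{Derivation of an Integral Identity}
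\begin{proposition}\label{prop:identity}
Let $x\ge K$ and $I(t)\coloneqq\sum_{|j|\le N}\psi_j(t)w_j(t)$. For $0\le s\le T$,
\begin{equation}\label{eq:identity}
 I(s)=b(-x/K)P-\int_0^s\sum_{|j|\le N}g_j\dot\psi_j\,dt+O(\varepsilon).
\end{equation}
\end{proposition}

\begin{proof}
By~\eqref{eq:first} and~\eqref{eq:linear},
\[
 I'=-\sum_{|j|\le N}g_j\dot\psi_j+(\psi_{-N}u_{-N-1}+\psi_{-N-1}u_{-N})-(\psi_Nu_{N+1}+\psi_{N+1}u_N).
\]
By~\eqref{eq:psi1} and~\eqref{eq:b2}, the time integral of the boundary terms is $O(\sqrt{K/T})=O(\varepsilon)$. Next,
\[
 |\psi_j(0)-b(-x/K)|\le C(\varepsilon+|j|/K).
\]
For $\tau_j\le x$ this follows from~\eqref{eq:psi2}. Otherwise $|j|\ge cK$, and it follows from~\eqref{eq:psi1}. By~\eqref{eq:data}, $\sum(1+|j|)|w_j(0)|<\infty$ and $\sum r_n(0)=0$, so that $\sum w_j(0)=P$. Hence $I(0)=b(-x/K)P+O(\varepsilon)$.
\end{proof}

We shall also use the reflected solution $\tilde q_n\coloneqq-q_{-n}$. It solves~\eqref{eq:chain} with the same $W$, and
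\begin{equation}\label{eq:reflect}
 \tilde\mu_j=\mu_{-j},\quad\tilde\tau_j=-\tau_{-j},\quad\tilde e_j=e_{-j},\quad\tilde g_j=g_{-j},\quad\tilde P=-P.
\end{equation}

\subsection{Proof of the Main Theorems}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Replacing $(q,W(r))$ by $(-q,W(-r))$ if necessary, we may assume by~\eqref{eq:asym} that
\[
 g_j\ge ce_j\qquad(j\text{ odd}).
\]
By~\eqref{eq:reflect}, we may also assume that $P\ge0$. Given a large time $t_*$, let $T\coloneqq\lceil t_*\rceil$, and take $x_1,x_2$ from Proposition~\ref{prop:edge}. Choose $a=900$, so that
\[
 K=\Lambda^3\sqrt T\ge x_2-x_1,\qquad\varepsilon=\ell^3\Lambda^{-6}.
\]
Apply Lemma~\ref{lem:test} with $x\coloneqq x_2+y_0K$.

If $\tau_j-t<x_2$, then $y<-y_0$, and~\eqref{eq:psi2} gives $-\dot\psi_j\ge e^y/(4K)>0$. Thus the whole region behind $x_2$, including the core, contributes to~\eqref{eq:identity} with a positive sign. If $x_1\le\tau_j-t<x_2$, then $y\ge-y_0-1$ and $-\dot\psi_j\ge c/K$. For $\tau_j-t\ge x_2$ we use $|g_j\dot\psi_j|\le Ce_j/K$. By~\eqref{eq:b2}, the sites $|j|>N$ contribute $O(1/T)$ to $\Phi$. Since $b(-x/K)P\ge0$, we obtain
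\[
 I(t_*)\ge\frac cK\Bigl(\Phi(x_1)-\Phi(x_2)-\frac CT\Bigr)-\frac CK\Phi(x_2)-C\varepsilon\ge c\Lambda^{-4}.
\]

On the other hand, $|\psi_j(t_*)|\le CT^{-3}$ for $\tau_j<t_*-3K\ell$, by~\eqref{eq:psi2}. So~\eqref{eq:psi1} and the Cauchy--Schwarz inequality give
\[
 I(t_*)\le C\Bigl(K\sum_{\tau_j\ge t_*-3K\ell}e_j(t_*)\Bigr)^{1/2}+CT^{-1}.
\]
Hence the last sum is at least $c\Lambda^{-11}T^{-1/2}$. By~\eqref{eq:tau} and the monotonicity of $\tau_j$, its sites satisfy $j/2\ge t_*-4K\ell$. This proves~\eqref{eq:main} with $A=3301$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
It is enough to consider integers $T$. Choose $a=2$ and $x=y_0K$, so that $K=\ell^2\sqrt T$ and $\varepsilon=1/\ell$. Let $\tilde\psi$ and $\tilde I$ be the corresponding objects for the reflected solution. Subtracting the two identities~\eqref{eq:identity} and using~\eqref{eq:reflect}, we get
\begin{equation}\label{eq:difference}
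 I(s)-\tilde I(s)=2b(-y_0)P-\int_0^s\sum_{|j|\le N}g_j\,\partial_t(\psi_j-\tilde\psi_{-j})\,dt+O(\varepsilon).
\end{equation}
Let $c_0>0$ be small, and let $\mathcal E(t)\coloneqq\sum_{|n|\ge c_0t}E_n(t)$. Call $j\in\{2n,2n+1\}$ an inner site at time $t$ if $|n|<c_0t$.

At an inner site, the arguments of $b$ for $\psi_j$ and $\tilde\psi_{-j}$ are $(\pm\tau_j-t-x)/K$. Both are at most $-t/(2K)$, and they differ by at most $C(c_0t+1)/K$. By~\eqref{eq:psi2},
\[
 |\partial_t(\psi_j-\tilde\psi_{-j})|\le\frac CK\Bigl(\varepsilon+\frac{c_0t+1}K\Bigr)e^{-t/(2K)},
\]
with $C$ independent of $c_0$. The inner sites therefore contribute at most $C(\varepsilon+c_0)$ to the integral in~\eqref{eq:difference}. The other sites contribute at most $CK^{-1}\int_0^T\mathcal E$.

For $s\in[T/2,T]$, the inner sites contribute $o(1)$ to $I(s)-\tilde I(s)$, again by~\eqref{eq:psi2}. Fixing $c_0$ small enough, we obtain for large $T$
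\[
 b(-y_0)|P|\le C\sqrt{K\mathcal E(s)}+\frac CK\int_0^T\mathcal E(t)\,dt\qquad(T/2\le s\le T).
\]
So either $\int_0^T\mathcal E\ge cK$, or $\mathcal E\ge c/K$ on $[T/2,T]$. In both cases $\int_0^T\mathcal E\ge c\sqrt T/\ell^2$, which is~\eqref{eq:general}. It follows that $\limsup\sqrt t(\log t)^2\mathcal E(t)>0$. The last assertion follows from $M_p(t)\ge(c_0t)^p\mathcal E(t)$.
\end{proof}

\appendix
\section{Proof of the Lower Bound of $Q$}\label{app:A}
In this appendix, we prove Lemma~\ref{lem:coercive}. Write $V_j=i^j\eta_j$ and $Y_j\coloneqq(\eta_{j+1},\eta_j)^{\top}$. The definition of $h$ becomes
\begin{equation}\label{eq:cocycle}
 Y_j=\mathsf A_jY_{j-1}+\begin{pmatrix}i^{-j-1}h_j\\0\end{pmatrix},\qquad
 \mathsf A_j\coloneqq\mathsf A(\mu_j),\qquad\mathsf A(\mu)\coloneqq\begin{pmatrix}-\omega\mu&-1\\1&0\end{pmatrix}.
\end{equation}
Let $\TT_{j',j}\coloneqq\mathsf A_{j'}\cdots\mathsf A_{j+1}\in SL(2,\mathbb R)$. Recall that $\|\TT^{-1}\|=\|\TT\|$ in this group. Fix a deterministic $\omega_1\ge1$ with $\omega_1\mu_j\ge4$ for all $j$.

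We use Furstenberg's theorem~\cite{Furstenberg63} in the following form; see~\cite[Part~A, Chapters~II and~III]{BL85}. Let $\mathsf B_1,\mathsf B_2,\dots$ be bounded i.i.d.\ matrices in $SL(2,\mathbb R)$. Suppose that the closed group generated by their support is non-compact and leaves no non-empty finite set of lines invariant. Then $n^{-1}\EE\log|\mathsf B_n\cdots\mathsf B_1v|$ converges to a positive constant, uniformly in unit vectors $v$.

\begin{lemma}\label{lem:transfer}
There are $\omega_0,c,C>0$ such that $\TT=\TT_{j+n,j}$ has the following properties for every $j$.
\begin{enumerate}
\item[(i)] If $0<|\omega|\le\omega_0$ and $\omega^2n\le1$, then $\PP(\|\TT\|>C)\le Ce^{-c/(\omega^2n)}$.
\item[(ii)] If $0<|\omega|\le\omega_0$ and $C/|\omega|\le n\le c/\omega^2$, then $\PP(\|\TT\|\ge1+c|\omega|\sqrt n)\ge c$.
\item[(iii)] If $0<|\omega|\le\omega_1$, there is an even $n\le C/\omega^2$ such that $\EE\log|\TT v|\ge1$ for all real unit vectors $v$.
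\end{enumerate}
\end{lemma}

\begin{proof}
The assumptions on the two parities are symmetric, so we may take $j=0$. Let $\omega$ be small, and define $\kappa=\pi/2+\omega/2+O(\omega^3)$ by $2\cos\kappa=-\omega$. Put
\[
 \mathsf S\coloneqq\begin{pmatrix}1&-\cos\kappa\\0&\sin\kappa\end{pmatrix}=\mathrm{Id}+O(\omega),\qquad
 \mathsf N\coloneqq\mathsf S\begin{pmatrix}0&0\\1&0\end{pmatrix}\mathsf S^{-1}.
\]
Then $\mathsf S\mathsf A_j\mathsf S^{-1}=\mathsf R_\kappa(\mathrm{Id}+\omega\xi_j\mathsf N)$, where $\mathsf R_\kappa$ is the rotation by $\kappa$. Write $\mathsf S\TT_{j,0}v=e^{\rho_j}(\cos\phi_j,\sin\phi_j)^\top$. Taylor's formula gives
\begin{align*}
 \rho_j-\rho_{j-1}&=\omega\xi_j\alpha_{j-1}+\tfrac18\omega^2\xi_j^2(1+2\cos2\phi_{j-1}+\cos4\phi_{j-1})+O(|\omega|^3),\\
 \phi_j-\phi_{j-1}&=\kappa+\omega\xi_j\alpha'_{j-1}+O(\omega^2).
\end{align*}
Here $\alpha_j,\alpha_j'$ are bounded functions of $\phi_j$, and $\alpha_j=\frac12\sin2\phi_j+O(\omega)$. For $l=1,2$, it follows that
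\[
 \EE e^{2il\phi_{j+2}}=e^{4il\kappa}\,\EE e^{2il\phi_j}+O(\omega^2),\qquad|1-e^{4il\kappa}|\ge c|\omega|.
\]
So the sum of $\EE e^{2il\phi_j}$ over the $j\le n$ of either parity is $O(|\omega|^{-1}+n|\omega|)$.

Let $\nu\coloneqq(\EE\xi_0^2+\EE\xi_1^2)/16>0$, and consider the martingale $\mathcal M_n\coloneqq\omega\sum_{j=1}^n\xi_j\alpha_{j-1}$. We conclude that both $\EE\log|\TT v|$ and $\EE\mathcal M_n^2$ equal
\begin{equation}\label{eq:mean}
 \nu\omega^2n+O(|\omega|+n|\omega|^3),
\end{equation}
and that $\log|\TT v|=\mathcal M_n+O(|\omega|+\omega^2n)$.

Azuma's inequality, applied to two basis vectors, gives~(i). It also gives $\EE\mathcal M_n^4\le C(\omega^2n)^2$. By the Paley--Zygmund inequality, for $n\ge C/|\omega|$ we have $|\mathcal M_n|\ge\frac12\sqrt{\nu n}\,|\omega|$ with probability at least $c$. Since $\log\|\TT\|\ge|\log|\TT v||$, this gives~(ii). For $|\omega|\le\omega_0$, (iii) follows from~\eqref{eq:mean}.

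For $\omega_0\le|\omega|\le\omega_1$, apply Furstenberg's theorem to
\[
 \mathsf B(\mu,\mu')\coloneqq\mathsf A(\mu')\mathsf A(\mu)=\begin{pmatrix}\omega^2\mu\mu'-1&\omega\mu'\\-\omega\mu&-1\end{pmatrix}.
\]
If $\mu$ takes two values, the product $\mathsf B^{-1}\widetilde{\mathsf B}$ of the corresponding matrices is a non-trivial triangular unipotent matrix. If $\mu'$ takes two values, the same holds for $\widetilde{\mathsf B}\mathsf B^{-1}$. So the group is non-compact, and an invariant finite set of lines could only be one coordinate axis. But $\mathsf B$ preserves neither axis. Hence for each $\omega$ there is an even $n$ with $\inf_v\EE\log|\TT v|\ge2$. Continuity in $\omega$ and compactness give~(iii).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:coercive}]
Let $\lambda\coloneqq F+|\omega|$. We prove~\eqref{eq:coercive} with $C\ell^{204}$ in place of $\Lambda$.

If $|\omega|\ge\omega_1$, the definition of $h$ gives $\|V\|\le C\|h\|/|\omega|$, and the claim follows. If $|\omega|\le\omega_1$, we may assume that $\omega\in T^{-3}\mathbb Z$. Indeed, moving $\omega$ by at most $T^{-3}$ changes $h$ by at most $CT^{-3}\|V\|$, and $\lambda^{-2}T^{-6}\le F$. Below we use polynomially many events, indexed by such $\omega$ and by $|j|\le T^2$. Each fails with probability at most $Ce^{-c\ell^2}$. So almost surely they all hold for large $T$.

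We start with a bound for all $|\omega|\le1$. Take $L=\lceil1/\lambda\rceil$ in~\eqref{eq:beta}. Then
\[
 \frac14\sum_j\Delta\xi_j|V_j|^2=-\sum_j\beta_j\bigl(|V_{j+1}|^2-|V_{j-1}|^2\bigr)+\frac1L\sum_j\beta_j\bigl(|V_{j+1}|^2-|V_j|^2\bigr).
\]
Moreover,
\[
 |V_{j+1}|^2-|V_{j-1}|^2=\Re\bigl(h_j\overline{(V_{j+1}+V_{j-1})}-i\omega\mu_jV_j\overline{\Delta V_j}\bigr).
\]
By~\eqref{eq:betabound}, we get $|\sum\Delta\xi_j|V_j|^2|\le C\sqrt{\ell\lambda}\,\|V\|(\|\nabla V\|+\|h\|/\lambda)$. Also, since $|\theta|\le C(|\sin\theta|+|1-e^{i\theta}|^2)$ on $[-\pi,\pi]$,
\[
 [V]^2\le C\|\nabla V\|^2+C\|V\|(|\omega|\|V\|+\|h\|).
\]
Together with~\eqref{eq:Q}, these give
\begin{equation}\label{eq:garding}
 Q(V)\ge c[V]^2-C\ell\lambda\|V\|^2-C\lambda^{-2}\|h\|^2.
\end{equation}

Case (i): $|\omega|\le F$. The claim follows from~\eqref{eq:garding}.

Case (ii): $F<|\omega|\le\ell^{-8}$. Let $n\coloneqq\lceil\ell^4/|\omega|\rceil$ and $R\coloneqq\lceil\ell^2\rceil$, so that $\omega^2Rn\le C\ell^{-2}$. By Lemma~\ref{lem:transfer}~(i), we may assume for each $|j|\le T^2$ that all transfer matrices within $[j,j+Rn]$ have norm at most $C$. By Lemma~\ref{lem:transfer}~(ii) and independence, we may assume that for some $p\in\{j,j+n,\dots,j+(R-1)n\}$,
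\[
 \|\TT_{p+n,p}\|\ge1+c|\omega|\sqrt n.
\]
Expand $Y_l=Y_l^+f_++Y_l^-f_-$ in the basis $f_\pm\coloneqq(1,\pm i)^\top/\sqrt2$. Then $|Y_l^-|=|\nabla V_l|/\sqrt2$. For a matrix $\TT\in SL(2,\mathbb R)$, write $\TT f_+=\gamma_+f_++\gamma_-f_-$. Then $|\gamma_+|^2-|\gamma_-|^2=1$ and $\|\TT\|=|\gamma_+|+|\gamma_-|\le1+2|\gamma_-|$. So for $\TT_{p+n,p}$ we have $|\gamma_-|\ge c|\omega|\sqrt n$.

Let $\mathfrak h_j\coloneqq\sum_{j<l\le j+Rn}|h_l|$. By~\eqref{eq:cocycle},
\[
 |\gamma_-||Y_p^+|\le C\bigl(|Y_p^-|+|Y_{p+n}^-|+\mathfrak h_j\bigr),\qquad|Y_j|\le C\bigl(|Y_p|+\mathfrak h_j\bigr).
\]
Since $\omega^2n\le1$, it follows that
\[
 \omega^2n|V_j|^2\le C\sum_{l=0}^R|\nabla V_{j+ln}|^2+C\mathfrak h_j^2.
\]
Summing over $j$ and dividing by $R$, we get
\[
 \ell^2|\omega|\|V\|^2\le C\|\nabla V\|^2+C\ell^{10}\omega^{-2}\|h\|^2.
\]
As $\lambda\le2|\omega|$, the term $C\ell\lambda\|V\|^2$ in~\eqref{eq:garding} can now be absorbed.

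Case (iii): $\ell^{-8}\le|\omega|\le\omega_1$. Take $n\le C\ell^{16}$ from Lemma~\ref{lem:transfer}~(iii). Over each block of length $n$, the increment of $\log|\TT v|$ has conditional mean at least $1$ and size at most $Cn$. By Azuma's inequality, the total increment over $\lceil\ell^{34}\rceil$ blocks is at least $\ell^{34}/2$, except with probability $e^{-c\ell^2}$. Let $L\coloneqq\lceil\ell^{51}\rceil$. We may thus assume that for each $|j|\le T^2$ there is a first $p=p(j)\in(j,j+L]$ with $\|\TT_{p,j}\|\ge L$. All transfer matrices within $[j,p]$ then have norm at most $CL^2$.

For $Y=(Y^1,Y^2)^\top\in\mathbb C^2$, the number $|\Im Y^2\overline{Y^1}|$ is invariant under real orthogonal changes of basis. In a basis of singular vectors of a real matrix $\TT$, we see that it is at most $|Y||\TT Y|/\|\TT\|$. Since $\Re V_j\overline{V_{j+1}}=\Im\eta_j\overline{\eta_{j+1}}$, \eqref{eq:cocycle} gives
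\[
 |\Re V_j\overline{V_{j+1}}|\le L^{-1}|Y_j|\Bigl(|Y_{p(j)}|+CL^2\sum_{j<l\le j+L}|h_l|\Bigr).
\]
The map $j\mapsto p(j)$ takes each value at most $L$ times. Hence
\[
 \sum_j|\Re V_j\overline{V_{j+1}}|\le CL^{-1/2}\|V\|^2+CL^2\|V\|\|h\|.
\]
By the first expression in~\eqref{eq:Q}, $Q(V)\ge c\|V\|^2-CL^4\|h\|^2$. This completes the proof.
\end{proof}

\section{Construction of the Transmitted Wave}\label{app:B}
In this appendix, we prove Lemma~\ref{lem:test}. For $\Re\zeta>0$, put $z\coloneqq\zeta/K$ and define numbers $Y_j$ by
\[
 Y_{-N-1}=Y_{-N}=1,\qquad Y_{j+1}=Y_{j-1}+z\mu_jY_j\quad(|j|\le N).
\]
Then $e^{-zt}Y_j$ solves~\eqref{eq:linear}. By induction, $Y_{j+1}/Y_j$ has positive real part. So it equals $e^{\theta_j}$, where $\theta_j$ is holomorphic in $\zeta$ and $|\Im\theta_j|<\pi/2$. The transmission factor
\[
 H_j(\zeta)\coloneqq\frac{2Y_j}{Y_N+Y_{N+1}}\,e^{z(\tau_N-\tau_j)}
\]
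is holomorphic for $\Re\zeta>0$. The recursion gives
\[
 1+\Re z\sum_{|j|\le N}\mu_j|Y_j|^2=\Re Y_{N+1}\overline{Y_N}\le\tfrac14|Y_N+Y_{N+1}|^2.
\]
Since $N\le K^2$, it follows that
\begin{equation}\label{eq:Hcrude}
 |H_j(\zeta)|\le e^{CK}\qquad(\tfrac12\le\Re\zeta\le2,\ |j|\le N+1).
\end{equation}

\begin{lemma}\label{lem:H}
Almost surely, the following holds for large $T$. If $|j|\le N$, $1\le\Re\zeta\le2$ and $|\zeta|\le K^{1/5}$, then $H_j(\zeta)=\exp(O(\varepsilon|\zeta|^3))$.
\end{lemma}

\begin{proof}
Fix such a $\zeta$, and let $\Theta\coloneqq|z|\sqrt K\,\ell$. Then $|z|\le\Theta^2$ and $|\zeta|\Theta\le K^{-1/10}\ell$. We have $\theta_{-N-1}=0$. Whenever $|\theta_{j-1}|\le\Theta$,
\begin{equation}\label{eq:riccati}
 \theta_j+\theta_{j-1}=\log(1+z\mu_je^{\theta_{j-1}})=z\mu_j(1+\theta_{j-1})+O(|z|\Theta^2),
\end{equation}
and therefore
\[
 \theta_j=-e^{-z}\theta_{j-1}+z+z\xi_j(1+\theta_{j-1})+O(|z|\Theta^2).
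\]
Let $\theta_j^*\coloneqq\theta_j$ if $|\theta_j|\le\Theta$, and $\theta_j^*\coloneqq0$ otherwise. It depends only on the $\xi_i$ with $i\le j$. By Azuma's inequality, except with probability $Ce^{-c\ell^2}$, we have for all $|j|\le N$
\[
 \Bigl|z\sum_{i=-N}^j(-e^{-z})^{j-i}\xi_i(1+\theta^*_{i-1})\Bigr|\le\frac\Theta2,\qquad
 \Bigl|\sum_{i=j+1}^N\xi_i\theta^*_{i-1}\Bigr|\le\Theta\sqrt N\,\ell.
\]
On this event, induction on $j$ gives
\[
 |\theta_j|\le\Theta/2+C|z|+CK|z|\Theta^2\le\Theta.
\]
In particular $\theta_i+\theta_{i-1}=O(|z|)$, so a sum of consecutive $\theta_i$ is $O(\Theta+N|z|)$. Now sum~\eqref{eq:riccati} over the indices $j+1,\dots,N$. Since $\sum_{i=j+1}^N\mu_i=2(\tau_N-\tau_j)+O(1)$, we obtain
\[
 \sum_{i=j}^{N-1}\theta_i-z(\tau_N-\tau_j)=O\bigl(\Theta+|z|\Theta\sqrt N\,\ell+N|z|\Theta^2\bigr)=O(\varepsilon|\zeta|^3).
\]
Also $2Y_N/(Y_N+Y_{N+1})=1+O(\Theta)$. This proves the claim for a fixed $\zeta$.

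By the Borel--Cantelli lemma, almost surely, for large $T$ these bounds hold on a grid of mesh $T^{-3}$. Since $\Im\theta_j$ is bounded on the right half-plane, $|d\theta_j/d\zeta|\le C$ for $\Re\zeta\ge1$. So they extend to all $\zeta$ in the statement.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:test}]
With $y=(\tau_j-t-x)/K$, define
\[
 \psi_j(t)\coloneqq\frac1{2\pi i}\int_{\Re\zeta=1/2}B(\zeta)H_j(\zeta)e^{\zeta y}\,d\zeta.
\]
These functions are real and solve~\eqref{eq:linear}. They tend to zero with all derivatives as $t\to+\infty$. Moreover,
\[
 \psi_{-N-1}=\psi_{-N},\qquad\psi_N+\psi_{N+1}=2f,\qquad f(t)\coloneqq b\bigl((\tau_N-t-x)/K\bigr).
\]
Hence
\[
 \frac d{dt}\,\frac12\sum_{|j|\le N}\mu_j\psi_j^2=\psi_{-N}^2+(\psi_N-f)^2-f^2.
\]
Integration over $(t,\infty)$ gives the first bound in~\eqref{eq:psi1}. The same identity for the time derivatives gives $\|\partial_t^k\psi\|^2\le CK^{1-2k}$ for $k\le2$, where the norm is taken over $|j|\le N$. By~\eqref{eq:linear} and the discrete Sobolev inequality on each parity class,
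\[
 |\partial_t^k\psi_j|^2\le CN^{-1}\|\partial_t^k\psi\|^2+C\|\partial_t^k\psi\|\|\partial_t^{k+1}\psi\|\le CK^{-2k}\qquad(k=0,1).
\]
This completes the proof of~\eqref{eq:psi1}.

For $k=0,1$, moving the contour across the pole of $B$ gives
\[
 (-K\partial_t)^k\psi_j-b^{(k)}(y)=(H_j(1)-1)e^y+\frac1{2\pi i}\int_{\Re\zeta=2}\zeta^kB(\zeta)(H_j(\zeta)-1)e^{\zeta y}\,d\zeta.
\]
For $|\zeta|\le K^{1/5}$, Lemma~\ref{lem:H} gives $|H_j-1|\le C\varepsilon e^{C|\zeta|^3}$. For $|\zeta|>K^{1/5}$, \eqref{eq:Hcrude} gives $|H_j-1|\le\varepsilon e^{C|\zeta|^5}$. Since $|B(\zeta)|\le Ce^{-|\zeta|^6/2}$ on the line $\Re\zeta=2$, the right-hand side is $O(\varepsilon(e^y+e^{2y}))$. This proves~\eqref{eq:psi2}.
\end{proof}

\end{document}
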